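# Spinor polariton condensates under nonresonant pumping: Exact phase diagram and nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which homogeneous states of a nonresonantly pumped spinor polariton condensate are stable in the plane, for any reservoir lifetime and any reservoir spin-relaxation rate. An explicit Lyapunov function settles the Bogoliubov problem at all momenta. With an unpolarized reservoir, the linearly and the elliptically polarized phase are each stable under closed-form conditions. With any finite spin-relaxation rate, every elliptical state is unstable. We then prove that these conditions govern the full nonlinear equations. Small localized perturbations of a stable state decay, even when the spin mode is exactly undamped, in which case they leave as free spin waves. Every state with a growing mode is nonlinearly unstable.

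## I. Introduction

The polarization of a polariton condensate results from a competition between spin-dependent interactions, linear polarization splitting and exchange with an exciton reservoir. Xu, Hu, Zhang and Liang [1] studied this competition for an unpolarized reservoir. They found a transition from linear to elliptical polarization at $g_{12}=g+2\Omega/n$, as in equilibrium [2], and computed the excitations of both phases. Their stability condition concerns the linear phase with a slow reservoir, and is derived at small momenta. They give none for the elliptical phase, and they leave spin-selective coupling to the reservoir open.

Several related results are known. The modulational instability threshold of a one-component condensate [3] was obtained in Refs. [4–6], and that of a spinor condensate with a gapless spin mode in Ref. [7]. Elliptical states of spin-resolved models have been examined against uniform perturbations [8,9], or numerically at finite momenta [6,10]. Recent work adds polarized reservoirs [11] and energy relaxation [12]. On the rigorous side, Antonelli *et al.* [13] proved global existence for one component on a circle and analyzed the spatially uniform dynamics. We know of no proof that a homogeneous condensate coupled to a dynamical reservoir is nonlinearly stable in the plane.

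Such stability does not follow from the spectrum alone. The phase mode is only diffusive, the damping vanishes at large momenta, and the spin mode may have no damping at all. The quadratic terms are then borderline in two dimensions.

Here we solve both problems. First, we obtain necessary and sufficient conditions for linear stability, for a model that contains that of Ref. [1] (Theorem 1). Second, we prove nonlinear asymptotic stability when the conditions hold strictly, and nonlinear instability when they fail (Theorem 2). Only boundary cases are left undecided.

Section II defines the model and Sec. III lists its steady states. Section IV treats the excitations and Sec. V the nonlinear evolution. Section VI concludes, and the appendixes prove Theorem 2.

## II. Model

We set $\hbar=1$ and the polariton mass to $1/2$. The circular components obey, on $\mathbb R^2$,

$$
i\partial_t\psi_j=\Big[-\Delta+g|\psi_j|^2+g_{12}|\psi_{3-j}|^2+g_Rn_R+\sigma_jg_sM+\tfrac i2G_j\Big]\psi_j-\Omega\psi_{3-j},\tag{1}
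$$

where $\sigma_1=-\sigma_2=1$ and $G_j=R(n_R+\sigma_jM)-\gamma_C$ is the net gain. The two spin populations of the reservoir are $(n_R\pm M)/2$, with

$$
\begin{aligned}
\partial_tn_R&=P-\gamma_Rn_R-R(\rho n_R+\rho_sM),\\
\partial_tM&=-(\gamma_R+\gamma_s)M-R(\rho M+\rho_sn_R).
\end{aligned}\tag{2}
$$

Here $\rho=|\psi_1|^2+|\psi_2|^2$ and $\rho_s=|\psi_1|^2-|\psi_2|^2$. The spin-relaxation rate $\gamma_s$ enters as in the spin-flip model of lasers [14].

By $\gamma_s=\infty$ we mean $M\equiv0$, which is the model of Ref. [1]. The case $\gamma_s=0$ contains the equally pumped model of Ref. [8].

We assume $R,\gamma_C,\gamma_R,\Omega>0$, $g_R,g_s\ge0$, $0\le\gamma_s\le\infty$ and $P>P_{\rm th}=\gamma_R\gamma_C/R$. The constants $g$ and $g_{12}$ are arbitrary real numbers. We abbreviate

$$
\begin{gathered}
n=(P-P_{\rm th})/\gamma_C,\qquad \mu_{D}=(g+g_{12})n,\qquad \mu_S=(g-g_{12})n,\\
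\Gamma_D=\gamma_R+Rn,\qquad \Gamma_S=\Gamma_D+\gamma_s,\qquad \omega_R^2=Rn\gamma_C,\\
h_D=2g_Rn\gamma_C/\Gamma_D,\qquad h_S=2g_sn\gamma_C/\Gamma_S .
\end{gathered}
$$

In particular, $h_S=0$ when $\gamma_s=\infty$.

## III. Homogeneous Steady States

We seek solutions $e^{-i\mu_Tt}\psi^0$ with constant $\psi^0\ne0$, $n_R$ and $M$. The density balance reads

$$
(Rn_R-\gamma_C)\rho+RM\rho_s=0,\tag{3}
$$

and for finite $\gamma_s$ we also have $M=-R\rho_sn_R/(\gamma_R+\gamma_s+R\rho)$.

*Unpolarized reservoir.* If $\gamma_s=\infty$ or $\rho_s=0$, then $M=0$, $n_R=\gamma_C/R$ and $\rho=n$. The spinor is an eigenvector of a real symmetric matrix with off-diagonal entry $-\Omega$. Up to a phase it is therefore $\psi^0=\sqrt n\,e$, where $e=(\cos\chi,\sin\chi)$ has no zero component.

Put $s_x=\sin2\chi$, $s_z=\cos2\chi$ and $b=2\Omega/s_x$. Equating the two chemical potentials gives $s_z(\mu_S+b)=0$. There are four kinds of solutions:

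- $X$ and $Y$ are linearly polarized, with $s_x=1$ and $s_x=-1$. They exist for every $\gamma_s$.
- $E$ is elliptical, with $b=-\mu_S>2\Omega$ and $\gamma_s=\infty$. It is the spin-polarized phase of Ref. [1].
- $E'$ is elliptical, with $b=-\mu_S<-2\Omega$ and $\gamma_s=\infty$. It is the self-trapped state of a Josephson junction [15].

*Polarized reservoir.* If $\gamma_s<\infty$ and $s_z=\rho_s/\rho\neq0$, Eq. (3) gives

$$
\bar G\equiv\frac{G_1+G_2}{2}=\frac{\gamma_CR\rho\,s_z^2}{\gamma_R+\gamma_s+R\rho(1-s_z^2)}>0 .\tag{4}
$$

The majority component depletes its own reservoir, so the spin-averaged gain exceeds the loss. We will need nothing else about these states.

## IV. Elementary Excitations

Perturbations vary as $e^{i\mathbf k\cdot\mathbf r+\lambda t}$, and $\varepsilon=k^2$. We call a state *spectrally stable* if $\operatorname{Re}\lambda\le0$ for every mode at every $\mathbf k$.

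**Theorem 1.**

(i) For every $\gamma_s$, the state $X$ is spectrally stable if and only if
$$
(g+g_{12})\Gamma_D\ge2g_R\gamma_C\quad\text{and}\quad g_{12}\le g+\frac{2\Omega}{n}-\frac{2g_s\gamma_C}{\Gamma_S}.\tag{5}
$$

(ii) For $\gamma_s=\infty$, the state $E$ is spectrally stable if and only if
$$
g\,\Gamma_D\ge g_R\gamma_C.\tag{6}
$$

(iii) Every other homogeneous steady state has a growing mode, except possibly $Y$ when $\mu_S=h_S$.

To prove this, first consider states with $M=0$. Write $\delta\psi=p+iq$ with real two-vectors $p,q$, and use the basis $e$, $e^\perp=(\sin\chi,-\cos\chi)$. The conservative Bogoliubov equations are $\dot p=L_-q$ and $\dot q=-L_+p$, where

$$
L_-=\begin{pmatrix}\varepsilon&0\\0&\varepsilon+b\end{pmatrix},\qquad
L_+=L_-+\begin{pmatrix}\mu_D+\mu_Ss_z^2&\mu_Ss_xs_z\\ \mu_Ss_xs_z&\mu_Ss_x^2\end{pmatrix}.\tag{7}
$$

Including the reservoir produces blocks of the form

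$$
\begin{aligned}
\dot p&=L_-q+\tfrac12R\sqrt n\,w\,e,\\
\dot q&=-L_+p-g_*\sqrt n\,w\,e,\\
\dot w&=-\Gamma_*w-2\gamma_C\sqrt n\,e\cdot p,
\end{aligned}\qquad L_-e=\beta e.\tag{8}
$$

For $E$ and $E'$ there is one block, with $w=\delta n_R$ and $(\beta,g_*,\Gamma_*)=(\varepsilon,g_R,\Gamma_D)$. For $X$ and $Y$ there are two blocks with scalar $p,q$, described below. The characteristic polynomial of Eq. (8) is

$$
(\lambda+\Gamma_*)\det(\lambda^2+L_-L_+)+n\gamma_C(R\lambda-2g_*\beta)\;e\cdot\operatorname{adj}(\lambda^2+L_-L_+)\,e.\tag{9}
$$

Define $\tilde L_+=L_+-(2g_*n\gamma_C/\Gamma_*)\,ee^T$, the stiffness screened by the reservoir.

**Lemma.** (a) If $\det L_-\det\tilde L_+<0$, the block has a positive eigenvalue.

(b) Suppose that $\beta>0$, that $\det L_-\det\tilde L_+\neq0$, and that either $p$ is scalar or $(L_+)_{12}\ne0$. Then all modes decay if $L_-$ and $\tilde L_+$ are both positive definite. Otherwise some mode grows.

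*Proof.* The monic polynomial (9) equals $\Gamma_*\det L_-\det\tilde L_+$ at $\lambda=0$. This gives (a), and it excludes $\lambda=0$ in (b).

For (b), use the variables $p$, $\tilde q=q+R\sqrt n\,we/(2\beta)$ and $f=\dot w$. With $\kappa=g_*/\Gamma_*+R/(2\beta)>0$, Eq. (8) becomes

$$
\dot p=L_-\tilde q,\qquad \dot{\tilde q}=-\tilde L_+p+\kappa\sqrt n\,fe,\qquad \dot f=-\Gamma_*f-2\gamma_C\sqrt n\,e\cdot L_-\tilde q .
$$

It follows that

$$
\mathcal Q=\tilde q\cdot L_-\tilde q+p\cdot\tilde L_+p+\frac{\kappa f^2}{2\gamma_C}
\qquad\text{obeys}\qquad
\dot{\mathcal Q}=-\frac{\kappa\Gamma_*}{\gamma_C}f^2.\tag{10}
$$

On a mode with imaginary $\lambda\neq0$, the Hermitian extension of $\mathcal Q$ is constant, so $f=\lambda w=0$. Equation (8) then gives in turn $e\cdot p=0$, $e\cdot q=0$ and $e\cdot L_+p=0$. Hence $p=q=0$, and there is no such mode.

If $\mathcal Q$ is positive definite, no mode grows, so all decay. Otherwise $\mathcal Q$ takes a negative value. The solution starting there cannot tend to zero, so some mode grows. ∎

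The last step is the classical Kelvin–Tait–Chetaev argument. The variables $\tilde q$ and $f$ make it applicable despite the gain.

### A. Linearly polarized condensates

For $s_z=0$ the density and spin sectors separate:

| Block | $w$ | $(g_*,\Gamma_*)$ | $L_-=\beta$ | $\tilde L_+$ |
|---|---|---|---|---|
| density | $\delta n_R$ | $(g_R,\Gamma_D)$ | $\varepsilon$ | $\beta+\mu_D-h_D$ |
| spin | $\pm M$ | $(g_s,\Gamma_S)$ | $\varepsilon\pm2\Omega$ | $\beta+\mu_S-h_S$ |

The upper sign refers to $X$. For $\gamma_s=\infty$ the spin block has no reservoir, and $\lambda^2=-\beta(\beta+\mu_S)$.

For $X$, both blocks have $\beta>0$ when $k\ne0$. By the Lemma, no mode grows exactly when $\mu_D\ge h_D$ and $2\Omega+\mu_S\ge h_S$, which is Eq. (5). The point $k=0$ follows by continuity.

The first inequality is the one-component criterion [4–7] with $g$ replaced by $(g+g_{12})/2$. It reduces to the condition of Ref. [1] when $g=2g_R$. The second inequality shows how a polarizable reservoir shifts the phase boundary.

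At small momenta, Eq. (9) gives the global-phase mode

$$
\lambda=-\varepsilon\,\Gamma_D(\mu_D-h_D)/\omega_R^2+O(\varepsilon^2).\tag{11}
$$

For $Y$, the spin block has $\beta=\varepsilon-2\Omega$, which passes through zero. Unless $\mu_S=h_S$, the product $\beta(\beta+\mu_S-h_S)$ is negative on one side of that zero. Hence $Y$ has a growing mode.

### B. Elliptically polarized condensates

*Unpolarized reservoir.* For $E$ and $E'$ we have $\mu_S=-b$, so $(L_+)_{12}\neq0$. At $\varepsilon=0$,

$$
(\tilde L_+)_{22}=bs_z^2,\qquad \det\tilde L_+=bs_z^2(2gn-h_D).
$$

For $E$, $b>0$ and $L_-$ is positive definite when $k\neq0$. If $2gn\ge h_D$, then $\tilde L_+=\tilde L_+(0)+\varepsilon$ is also positive definite, and all modes decay. If $2gn<h_D$, then $\det\tilde L_+<0$ at small $\varepsilon$, and a mode grows. This proves (ii).

For $E'$, $L_-$ is indefinite on $0<\varepsilon<|b|$. Part (b) of the Lemma gives a growing mode at any such $\varepsilon$ with $\det\tilde L_+\ne0$.

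We also need the long-wavelength spectrum of $E$. Equation (9) reads

$$
\begin{aligned}
&\big[(\lambda+\Gamma_D)\big(\lambda^2+\varepsilon(\varepsilon+\mu_D-bs_z^2)\big)+n\gamma_C(R\lambda-2g_R\varepsilon)\big]\\
&\qquad\times\big[\lambda^2+(\varepsilon+b)(\varepsilon+bs_z^2)\big]=\varepsilon(\varepsilon+b)\,b^2s_x^2s_z^2(\lambda+\Gamma_D).
\end{aligned}
$$

At $k=0$ its roots are $0$, the pair $\pm i\omega_0$ with $\omega_0=b|s_z|$, and the two damped roots of $\lambda^2+\Gamma_D\lambda+\omega_R^2$. First-order perturbation gives Eq. (11) with $\mu_D$ replaced by $2gn$. For the spin mode it gives

$$
\operatorname{Re}\lambda=-\frac{\varepsilon\,b\,s_x^2\,\Gamma_D\,\omega_R^2}{2\big[(\omega_R^2-\omega_0^2)^2+\Gamma_D^2\omega_0^2\big]}+O(\varepsilon^2).\tag{12}
$$

*Polarized reservoir.* Around any homogeneous state, the full Bogoliubov matrix is $L(k)=\varepsilon\mathcal J+L(0)$. Here $\mathcal J$ has the eigenvalues $-i$, $i$ and $0$ on $\delta\psi$, $\delta\bar\psi$ and the reservoir, respectively.

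At large $\varepsilon$, a similarity transformation $I+O(1/\varepsilon)$ separates these three blocks. The first is

$$
-i\varepsilon-i\mathcal H_0+\tfrac12\operatorname{diag}(G_1,G_2)+O(1/\varepsilon),\tag{13}
$$

with $\mathcal H_0$ Hermitian. Taking the trace shows that its two growth rates add up to $\bar G+O(1/\varepsilon)$.

By Eq. (4), every elliptical state with $\gamma_s<\infty$ therefore has modes growing at a rate of at least $\bar G/2-O(1/\varepsilon)$. This completes the proof of Theorem 1. ∎

## V. Nonlinear Evolution of a Perturbed Condensate

Around $X$ or $E$, write $\psi_j=e^{-i\mu_Tt}\psi^0_je^{u_j}$. Let $w=(\delta n_R,M)$, with $M$ omitted if $\gamma_s=\infty$, and let $U=(u_1,u_2,w)$. We split $U$ into the global phase and the gauge-invariant remainder:

$$
\theta=\tfrac12\operatorname{Im}(u_1+u_2),\qquad y=\big(\operatorname{Re}u_1,\operatorname{Re}u_2,\operatorname{Im}(u_1-u_2),w\big).
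$$

The exact equations take the form

$$
\partial_tU=LU+\mathcal N.\tag{14}
$$

Here $L$ is the Bogoliubov operator, with $p_j+iq_j=\psi_j^0u_j$. The term $\mathcal N$ consists of $i\nabla u_j\cdot\nabla u_j$ and an analytic function of $y$ that vanishes to second order.

For $X$ with $\gamma_s=\infty$, the spin field $\zeta=(u_1-u_2)/2$ has the linear generator

$$
L_S\zeta=-i\big(H\zeta+\tfrac12\mu_S\bar\zeta\big),\qquad H=-\Delta+2\Omega+\tfrac12\mu_S .
$$

Throughout, $\tau=t+2$ and $\ell=\log\tau$.

**Theorem 2.** (a) Consider $X$ with strict inequalities in (5), or $E$ with strict inequality in (6). There are an integer $m$ and constants $\delta_*,C>0$ with the following property. If $U(0)$ is a Schwartz function and
$$
\delta_0=\|U(0)\|_{H^m}+\|U(0)\|_{W^{m,1}}\le\delta_*,
$$
then the solution is global, neither component $\psi_j$ ever vanishes, and
$$
\|y\|_\infty+\|\nabla\theta\|_\infty\le C\delta_0\,\ell^3/\tau,\qquad \|\theta\|_\infty\le C\delta_0\,\ell/\sqrt\tau.\tag{15}
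$$
The spin perturbation has one of two fates.

- *Case A* ($E$, or $X$ with $\gamma_s<\infty$). It is absorbed: $\|y\|_2\le C\delta_0\tau^{-1/2}$.
- *Case B* ($X$ with $\gamma_s=\infty$). It scatters: $\|\zeta(t)-e^{tL_S}\zeta_\infty\|_2\to0$ for some $\zeta_\infty$ with $\|\zeta_\infty-\zeta(0)\|_2\le C\delta_0^2$.

(b) Suppose a homogeneous state is not spectrally stable. Then there is $c>0$ such that, for every $m$, perturbations arbitrarily small in $H^m\cap W^{m,1}$ later reach size $c$ in $L^\infty$.

Case B is the delicate one. The undamped spin waves keep driving the phase, and the resulting flow Doppler-shifts them. A direct estimate of this feedback diverges logarithmically. We remove the Doppler term by the explicit change of variables (B5).

The proof adapts normal forms [16], decay estimates with loss of regularity [17], modified energies [18] and a standard instability bootstrap [19]. Related two-dimensional problems with different equations are treated in Refs. [20,21]. We use the Gagliardo–Nirenberg and Moser inequalities [22] freely.

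## VI. Conclusion

Away from the boundary cases, the homogeneous phase diagram is now determined at the nonlinear level.

With an unpolarized reservoir, both phases of Ref. [1] are asymptotically stable in explicit regions. Since $\Gamma_D=RP/\gamma_C$, the elliptical phase requires $gRP>g_R\gamma_C^2$. This condition involves neither $g_{12}$ nor $\Omega$.

With finite spin relaxation, $X$ is the only state that can be stable. Beyond the shifted boundary in Eq. (5), the condensate has no stable homogeneous steady state. The growth rate (4) vanishes as $1/\gamma_s$, which reconciles the two cases.

These results concern the noiseless equations (1) and (2), without transverse-electric–transverse-magnetic splitting. The instability derived from Eq. (13) uses a momentum-independent gain, and energy relaxation could suppress it. We do not claim that the rates in Eq. (15) are optimal, or that the constants are uniform in $\gamma_s$.

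## Appendix A: Linear estimates

In Appendixes A–C we assume the hypotheses of Theorem 2(a).

**Damped modes.** Let $L_d$ be $L$ in Case A, and its density block in Case B. The neutral eigenvalues of $L_d(0)$ are simple: they are $0$ and, for $E$, also $\pm i\omega_0$. By Eqs. (11) and (12), their continuations obey $\operatorname{Re}\lambda\le-c\varepsilon$ near $k=0$.

Define the *fast variables* $y_f$ to be all of $y$ if $\gamma_s<\infty$, and $(e\cdot p,w)$ otherwise. They vanish on the neutral eigenvectors of $L_d(0)$. For small $k$, spectral decomposition therefore gives

$$
|e^{tL_d}|\lesssim e^{-c\varepsilon t},\qquad |y_f\circ e^{tL_d}|\lesssim\varepsilon e^{-c\varepsilon t}+e^{-ct}.
$$

For $k\neq0$, all eigenvalues have negative real part by the Lemma. They are algebraic functions of $\varepsilon$, so they have Puiseux expansions at infinity. Hence $\operatorname{Re}\lambda\le-c\varepsilon^{-N}$ for some $N\geq0$ when $\varepsilon$ is bounded away from zero. There, Schur triangularization gives

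$$
|e^{tL_d}|\lesssim(1+t\varepsilon)^5e^{-ct\varepsilon^{-N}}\lesssim\tau^{-2}\varepsilon^{N'}.
$$

The Hausdorff–Young and Hölder inequalities now yield, for a fixed $j_0$,

$$
\|\nabla^\nu e^{tL_d}f\|_{W^{j,r_2}}\lesssim\tau^{-1/r_1+1/r_2-\nu/2}\big(\|f\|_{r_1}+\|f\|_{H^{j+j_0}}\big).\tag{A1}
$$

Here $\nu\le2$, $r_1\in\{1,2\}$ and $r_2\in\{2,\infty\}$. The fast variables decay at the rate belonging to $\nu=2$.

**Undamped spin waves.** In Case B, $L_S^2=-\omega^2$, where $\omega^2=H^2-\mu_S^2/4$. The strict form of Eq. (5) gives $H>k^2+|\mu_S|/2$, and hence $\omega^2>k^2|\mu_S|$.

The Hessian of $\omega$ has the eigenvalues $2H/\omega$ and $(2H\omega^2-k^2\mu_S^2)/\omega^3$. Both are positive and tend to $2$ at infinity. All higher derivatives of $\omega$ are bounded.

We have $e^{tL_S}=\cos\omega t+L_S\omega^{-1}\sin\omega t$. Apply stationary phase on each unit square of momenta and sum over the squares. This bounds the kernel of $e^{tL_S}(1-\Delta)^{-2}$ by $C/\tau$. Since $e^{tL_S}$ is uniformly bounded on $L^2$, interpolation gives

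$$
\|e^{tL_S}f\|_r\lesssim\tau^{-1+2/r}\|f\|_{W^{4,r/(r-1)}},\qquad r=2,4,\infty.\tag{A2}
$$

**Symmetrizer.** Let $V=(p,q,w)$ and $\langle k\rangle^2=1+k^2$. There is a uniformly positive symmetric matrix $S(k)=I+O(\langle k\rangle^{-2})$ such that

$$
\operatorname{Re}\big(\bar V\cdot SLV\big)\le-c|\tilde w|^2,\qquad \tilde w=w+O(\langle k\rangle^{-2}|V|),\tag{A3}
$$

with $\tilde w$ linear in $V$. We construct it block by block.

- At large $k$, take $\mathcal Q/\varepsilon+|\tilde w|^2$. Here $\tilde w$ is the normalized left eigenvector of the reservoir eigenvalue $-\Gamma_*+O(1/\varepsilon)$, applied to $V$.
- At intermediate $k$, take $\mathcal Q$ and set $\tilde w=0$.
- Near $k=0$, again set $\tilde w=0$. Add the squared norms of the projections on the neutral branches to a strict Lyapunov form on the damped subspace.

For the undamped spin block, use the conserved form $q^2+(1+\mu_S/\beta)p^2$.

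## Appendix B: Decay of small perturbations

Equations (1) and (2) are locally well posed in $H^m$. Solutions stay smooth as long as they stay bounded.

Put $\delta=K\delta_0$ and $\delta_1=\delta_0+\delta^2$, with $K$ large and $\delta$ small. On an interval $[0,T]$ we assume

$$
\|U\|_{H^m}\le\delta\tau,\tag{B1}
$$

together with (B2) in Case A or (B3) in Case B. We will recover all these bounds with $\delta$ replaced by $C(\delta_0+\delta^{3/2})$, where $C$ is independent of $K$ and $T$. This is less than $\delta/2$ for large $K$ and small $\delta_0$, so by continuity the bounds hold for all time.

Interpolation with (B1) upgrades any assumed bound $\|f\|_r\lesssim\delta\tau^{-a}$ to $\|f\|_{W^{j,r}}\lesssim\delta\tau^{-a+}$. The sign $+$ denotes a loss $O(j/m)$ in the exponent, and it also absorbs logarithms. Each step below costs a fixed number of derivatives. We therefore start with $j$ large, lower it as needed, and choose $m$ so large that all losses stay below $1/4$.

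### 1. Case A

Assume

$$
\|y\|_2\le\delta\tau^{-1/2},\qquad\|U\|_2\le\delta\ell\tau^{-1/2},\qquad\|U\|_\infty+\|\nabla U\|_2\le\delta\ell/\tau.\tag{B2}
$$

Then $\|\mathcal N\|_1\lesssim\delta^2/\tau$ and $\|\mathcal N\|_{H^j}\lesssim\delta^2\tau^{-3/2+}$. Duhamel's formula and (A1) with $r_1=1$ give

$$
\|U\|_{H^j}\lesssim\frac{\delta_1\ell}{\sqrt\tau},\qquad \|U\|_{W^{j,\infty}}+\|\nabla U\|_{H^j}\lesssim\frac{\delta_1\ell}{\tau},\qquad\|y_f\|_{H^j}\lesssim\frac{\delta_1}{\tau}.
$$

For $X$ we have $y=y_f$, so (B2) is recovered.

For $E$ we must remove the logarithm from the bound on $\|y\|_2$. Let $Z$ be the amplitude of $U$ along the eigenvector of $L(0)$ with eigenvalue $-i\omega_0$. Then $|y|\lesssim|y_f|+|Z|$, and

$$
\|\partial_tZ+i\omega_0Z\|_2\lesssim\delta\ell/\tau.
$$

Up to an error $O(\delta^2\ell\tau^{-3/2})$ in $L^1$, $\mathcal N$ is a constant linear combination of $Q_2=Z^2$, $Q_0=|Z|^2$ and $Q_{-2}=\bar Z^2$. These satisfy

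$$
\partial_tQ_\nu=-i\nu\omega_0Q_\nu+F_\nu,\qquad \|F_\nu\|_1\lesssim\delta^2\ell\tau^{-3/2}.
$$

In Duhamel's formula for $Z$, the high momenta and all branches other than $\lambda(k)\approx-i\omega_0$ obey the fast bound $\delta_1/\tau$. On the remaining branch, $|\lambda+i\nu\omega_0|\ge\omega_0/2$ for small $k$, and

$$
(\lambda+i\nu\omega_0)\int_0^te^{\lambda(t-t')}\hat Q_\nu\,dt'=e^{\lambda t}\hat Q_\nu(0)-\hat Q_\nu(t)+\int_0^te^{\lambda(t-t')}\hat F_\nu\,dt'.
$$

Every term on the right is $O(\delta^2\tau^{-1/2})$ in $L^2$ over small $k$. So is the contribution of the error in $\mathcal N$, since that error is integrable in time. Thus $\|Z\|_2\lesssim\delta_1\tau^{-1/2}$, which recovers (B2).

### 2. Case B

Put $a=\operatorname{Re}(u_1+u_2)/2$, so that $y_f$ is equivalent to $(a,w)$. Assume

$$
\|\zeta\|_2+\tau^{1/2}\|\zeta\|_4\le\delta,\qquad\|\theta\|_2\le\delta\ell,\qquad\|\nabla^2\theta\|_2+\|y_f\|_2\le\delta\ell/\tau.\tag{B3}
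$$

Interpolation gives $\|\theta\|_\infty+\|\nabla\theta\|_2\lesssim\delta\ell\tau^{-1/2}$.

The density block has a source $\mathcal N_D=O(|y|^2+|\nabla U|^2)$, with $\|\mathcal N_D\|_{H^j}\lesssim\delta^2\tau^{-1+}$. The linear terms in $\partial_t\theta$ involve only $y_f$. Therefore $\|\partial_t\theta\|_{H^j}\lesssim\delta\tau^{-1+}$.

*Step 1: Removing the Doppler term.* The exact spin equation is

$$
i\partial_t\zeta=-\Delta\zeta-2\nabla(a+i\theta)\cdot\nabla\zeta+\tfrac12\mu_Se^{2a}\sinh(2\operatorname{Re}\zeta)+\Omega\sinh2\zeta .
$$

Since $-2\nabla\theta\cdot\nabla=[H,\theta]+\Delta\theta$, it can be written as

$$
\begin{gathered}
\partial_t\zeta=L_S\zeta+[H,\theta]\zeta+\mathcal N_S,\\
\mathcal N_S=(\Delta\theta)\zeta+2i\nabla a\cdot\nabla\zeta+O(|a||\zeta|+|\zeta|^3).
\end{gathered}\tag{B4}
$$

For a real function $f$, viewed as a multiplication operator, define

$$
J_f=\int_0^\infty e^{-xH}f\,e^{-xH}\,dx,\qquad T_f=L_SJ_f+J_fL_S,\qquad\tilde\zeta=\zeta-T_\theta\zeta.\tag{B5}
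$$

The heat semigroup $e^{-xH}$ decays exponentially on every $L^r$. Hölder's inequality therefore gives

$$
\|T_fh\|_{W^{j,r}}\lesssim\|f\|_{W^{j+2,r_1}}\|h\|_{W^{j+2,r_2}},\qquad 1/r=1/r_1+1/r_2.
$$

Moreover $HJ_f+J_fH=f$, so that

$$
[L_S,T_f]=[L_S^2,J_f]=-[H^2,J_f]=-[H,f].
$$

The commutator in (B4) thus cancels exactly:

$$
\partial_t\tilde\zeta-L_S\tilde\zeta=\tilde{\mathcal N}\equiv\mathcal N_S-T_{\partial_t\theta}\zeta-T_\theta\big([H,\theta]\zeta+\mathcal N_S\big).
$$

We estimate $\tilde{\mathcal N}$ in $W^{j,4/3}$. Put $\zeta$ in $L^4$, the undifferentiated $\theta$ in $L^\infty$, and $a$, $\nabla\theta$, $\Delta\theta$, $\partial_t\theta$ in $L^2$. Every term is then $O(\delta^2\tau^{-3/2+})$.

This bound is integrable in time, and $W^{j+1,4/3}\subset H^j$. Using (A2), and noting that $T_\theta\zeta$ decays faster, we obtain

$$
\|\zeta\|_{H^j}+\tau^{1/2}\|\zeta\|_{W^{j,4}}\lesssim\delta_1.\tag{B6}
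$$

Integrability also shows that $e^{-tL_S}\tilde\zeta$ converges in $L^2$ to a limit $\zeta_\infty=\zeta(0)+O(\delta^2)$. Since $\|T_\theta\zeta\|_2\to0$, this is the scattering statement.

*Step 2: Density and phase.* By (B6), the spin terms in $\mathcal N_D$ are $O(\delta^2/\tau)$ in $H^j$, now with no loss. All other terms are $O(\delta^2\tau^{-3/2+})$. Estimate (A1) with $r_1=2$ gives

$$
\begin{gathered}
\|\theta\|_{H^j}\lesssim\delta_1\ell,\qquad\|\theta\|_{W^{j,\infty}}+\|\nabla\theta\|_{H^j}\lesssim\delta_1\ell\tau^{-1/2},\\
\|(\nabla^2\theta,y_f)\|_{H^j}+\|\nabla\theta\|_{W^{j,\infty}}\lesssim\delta_1\ell/\tau,\qquad\|y_f\|_{W^{j,\infty}}\lesssim\delta_1/\tau.
\end{gathered}
$$

Together with (B6), this recovers (B3).

*Step 3: Uniform decay of the spin.* The bounds of Steps 1 and 2 give $\|\tilde{\mathcal N}\|_{W^{j,1}}\lesssim\delta^2\ell^2/\tau$. They also give $\|T_\theta\zeta\|_{W^{j,\infty}}\lesssim\delta^2\ell/\tau$, by the embedding $W^{1,4}\subset L^\infty$. Then (A2) with $r=\infty$ yields $\|\zeta\|_{W^{j,\infty}}\lesssim\delta_1\ell^3/\tau$.

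In both cases we have now shown

$$
A\equiv\|(y,\nabla\theta)\|_{W^{3,\infty}}\lesssim\delta_1\ell^3/\tau,\qquad\|w\|_\infty\lesssim\delta_1/\tau,\qquad\|U\|_2\lesssim\delta_1\ell.\tag{B7}
$$

## Appendix C: Control of the highest derivatives

It remains to recover (B1). We work in the frame rotating at $\mu_T$. Put $N_j=\|U\|_{H^j}$, which is equivalent to $\|(\psi-\psi^0,w)\|_{H^j}$.

For $|\alpha|=m$, set $v=e^{-i\theta}\partial^\alpha\psi$, $z=\partial^\alpha w$ and $V=(v,z)$. Then $\|V\|_{H^{-1}}\lesssim N_{m-1}$.

The nonlinearity in Eqs. (1) and (2) is polynomial and gauge covariant. Its Jacobian at $(e^{-i\theta}\psi,w)$ depends only on $y$. Differentiating the equations thus gives $\partial_tV=LV+\mathcal R+r$, where

$$
\mathcal R_v=-(2\nabla\theta\cdot\nabla+\Delta\theta)v-i\mathcal Hv+\tfrac12\mathcal Gv-i\mathcal B\bar v+\mathcal Cz,\qquad\mathcal R_z=\mathcal C'V .
$$

The terms have the following properties.

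- $\mathcal H$ is Hermitian and includes $\partial_t\theta+|\nabla\theta|^2$.
- $\mathcal G=\operatorname{diag}(G_1,G_2)=O(|w|)$.
- All coefficients are $O(A)$ in $W^{1,\infty}$, and $\|\mathcal B\|_{W^{2,\infty}}+\|\partial_t\mathcal B\|_\infty\lesssim A$.
- Moser's commutator estimate gives $\|r\|_2\lesssim AN_{m-1}$.

Define the admissible error

$$
\mathcal D=(\|w\|_\infty+A^2)N_m^2+AN_mN_{m-1},
$$

and differentiate the real inner product $\langle V,SV\rangle$.

The linear part contributes at most $-2c\|\tilde z\|_2^2$, where $\tilde z$ is the combination in (A3). The term $r$ contributes $O(\mathcal D)$. So does $\langle(S-I)V,\mathcal R\rangle$, because $\|(S-I)V\|_{H^1}\lesssim N_{m-1}$ and $\|\mathcal R\|_{H^{-1}}\lesssim AN_m$.

In $\langle V,\mathcal R\rangle$, the transport term and $-i\mathcal H$ are skew and drop out. The gain contributes $O(\mathcal D)$. The terms containing $z$ are bounded by

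$$
CA\big(\|\tilde z\|_2+N_{m-1}\big)N_m\le c\|\tilde z\|_2^2+C\mathcal D.
$$

Hence

$$
\frac d{dt}\langle V,SV\rangle\le2\operatorname{Im}\int\bar v\cdot\mathcal B\bar v+C\mathcal D.
$$

To cancel the integral, introduce

$$
I_\alpha=\operatorname{Re}\int\bar v\cdot\mathcal B(1-\Delta)^{-1}\bar v .
$$

We have $\partial_t\bar v=i(1-\Delta)\bar v+f$, with $\|f\|_{H^{-1}}\lesssim N_{m-1}+AN_m$. Substituting and integrating by parts gives

$$
\dot I_\alpha=-2\operatorname{Im}\int\bar v\cdot\mathcal B\bar v+O(\mathcal D).
$$

The energy $\mathcal E=\sum_{|\alpha|=m}(\langle V,SV\rangle+I_\alpha)$ therefore obeys $\dot{\mathcal E}\lesssim\mathcal D$. Since $A$ is small, $\mathcal E+N_0^2$ is equivalent to $N_m^2$.

By (B1) and (B7),

$$
N_{m-1}\lesssim N_0^{1/m}N_m^{1-1/m}\lesssim\delta\ell\,\tau^{1-1/m}.
$$

This gain of a power absorbs the logarithms in $A$, so $\mathcal D\lesssim\delta^3\tau$. Integration gives $N_m\lesssim(\delta_0+\delta^{3/2})\tau$. The continuity argument closes, and Theorem 2(a) follows. ∎

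## Appendix D: Nonlinear instability

Let $W$ be the additive perturbation in the rotating frame, and put $\|W\|_{\mathcal A}=\|\hat W\|_{L^1}$. This is an algebra norm that controls $L^\infty$. The polynomial nonlinearity is therefore $O(\|W\|_{\mathcal A}^2)$ for small $W$.

Let $\Lambda>0$ be the supremum of all growth rates. The block decomposition leading to Eq. (13) shows that $\Lambda$ is finite. It also gives $|e^{tL(k)}|\lesssim\tau^5e^{\Lambda t}$, uniformly in $k$.

Choose $\mathbf k_*\ne0$ and an eigenpair $(\lambda,V_*)$ with $\gamma=\operatorname{Re}\lambda>0.9\Lambda$. Choose a real function $\varphi$ with $\hat\varphi\in C_c^\infty$ and $\varphi(0)=1$. Take

$$
W(0)=\delta\operatorname{Re}\big(V_*e^{i\mathbf k_*\cdot\mathbf r}\big)\,\varphi(\delta^{1/4}\mathbf r).
$$

Its norm in $H^m\cap W^{m,1}$ is $O(\delta^{1/2})$. Its linear evolution equals

$$
\delta\operatorname{Re}\big(V_*e^{i\mathbf k_*\cdot\mathbf r+\lambda t}\big)\varphi(\delta^{1/4}\mathbf r)+O_{\mathcal A}\big(\delta^{5/4}\tau^{11}e^{\Lambda t}\big).
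$$

Fix a small $\eta>0$ and define $T$ by $\delta e^{\gamma T}=\eta$. Since $\Lambda-\gamma<\gamma/9$, the error is $o(\delta e^{\gamma t})$ on $[0,T]$ as $\delta\to0$.

Since $2\gamma>\Lambda$, Duhamel's formula and a continuity argument bound the nonlinear correction by $C(\delta e^{\gamma t})^2$ on the same interval. Therefore

$$
\|W(T)\|_\infty\ge c_1\eta-C\eta^2,
$$

with $c_1$ and $C$ independent of $\delta$ and $\eta$. Choosing $\eta$ small proves Theorem 2(b). ∎
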